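\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Network}{Network}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\tp}[2]{(#1 \; #2)}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}

\title{Shuffling pairs of cards by lazy swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer two questions left open by Janzer, Johnson and Leader. Making every pair of cards in a deck of $n$ exactly uniform takes at least $(\frac34-o(1))n\log_2 n$ lazy swaps, so pairs are strictly harder than single cards, and the least number of swaps which lets every pair reach every pair is $(\frac52+o(1))n$. We also show that making every pair uniform to within $n^{-\gamma}$ takes $(\frac12+\frac\gamma4+o(1))n\log_2 n$ swaps, for each $0<\gamma<1$.
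\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{lazy swap} exchanges the cards in two specified positions with a specified probability, and otherwise does nothing. A \emph{network} is a sequence of independent lazy swaps acting on a deck of $n$ cards. In \cite{JJL}, Janzer, Johnson and Leader show that the shortest network sending each individual card to a uniformly random position has length $\frac12 n\log n+O(n)$. (Logarithms are to base $2$ throughout.) They leave open whether pairs of cards need noticeably more. We show that they do.

Say that a network has \emph{$k$--error} at most $\eps$ if, for any $k$ distinct cards, the law of their final positions is within total variation distance $\eps$ of uniform on ordered $k$--tuples of distinct positions. Let $S_k(n,\eps)$ be the least length of such a network.

\begin{Theorem}\label{thm:exact}
A network which makes every pair of cards exactly uniform has length at least $\frac34 n\log n-O(n\log\log n)$.
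\end{Theorem}

The same argument applies when a small error is allowed, and there it gives the right constant.

\begin{Theorem}\label{thm:approx}
For each $k\geq2$ there is a constant $C$ so that, for all large $n$ and all $\eps$ between $C(\log n)^2/n$ and $1/\log n$,
$$\left|S_k(n,\eps)-\tfrac12 n\log n-\tfrac14 n\log\tfrac1\eps\right|\leq Cn\log\log n.$$
In particular, $S_k(n,n^{-\gamma})=(\frac12+\frac\gamma4+o(1))n\log n$ for each $0<\gamma<1$.
\end{Theorem}

We also solve the corresponding reachability problem. Let $R(n)$ be the least length of a sequence of transpositions with the following property: for any two ordered pairs of distinct positions, some subsequence takes the first pair to the second.

\begin{Theorem}\label{thm:reach}
For all $n\geq3$, we have $\frac52 n-4\sqrt n-5\leq R(n)\leq\frac52 n$.
\end{Theorem}

The lower bounds in Theorems \ref{thm:exact} and \ref{thm:approx} are proved in Section \ref{sec:lower}, using an estimate for a single swap which is established in Section \ref{sec:key}. Section \ref{sec:upper} gives the network which completes Theorem \ref{thm:approx}, and Section \ref{sec:reach} proves Theorem \ref{thm:reach}.

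\subsection{History of the problem}

Fitzsimons \cite{Fitz} and Angel and Holroyd \cite{AH} asked for the length of the shortest network which makes the whole deck exactly uniform. There are many such networks of length $\binom n2$, and Groenland, Johnston, Radcliffe and Scott \cite{GJRS} found one of length $\frac23\binom n2+O(n\log n)$. Counting permutations gives a lower bound of $\log n!$. If a polynomially small error is allowed, then Czumaj \cite{Czumaj} showed that $O(n\log n)$ swaps suffice.

Janzer, Johnson and Leader introduced the version in which only $k$ cards at a time need be uniform. They call a network with $k$--error zero a \emph{strong $(k,n)$--shuffle}, and write $U_k^{\mathrm{all}}(n)$ for our $S_k(n,0)$. They prove that
$$\tfrac12 n\log n\leq S_1(n,0)\leq\tfrac12 n\log n+2n \qquad\text{and}\qquad S_2(n,0)=O(n(\log n)^2).$$
Their lower bound for pairs is the one inherited from single cards, and they record that they could not improve it in any nontrivial way. Theorem \ref{thm:exact} improves it by a factor of $\frac32$. It does not determine $S_2(n,0)$.

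For powers of two, their network for single cards is the following.

\begin{Network}[The butterfly]\label{net:butterfly}
Label $2^b$ positions by binary strings of length $b$. For $r=1,\dots,b$ in turn, swap each two positions which differ only in the $r$th digit, with probability $\frac12$. This uses $\frac12 b2^b$ swaps, and each card finishes in a uniformly random position.
\end{Network}

Their lower bound comes from a quantity which measures how concentrated the cards are, and which changes by a bounded amount at each swap. We will use two quantities of this kind. One records where cards have come from, and the other where they are going. A swap in the butterfly makes nearly full progress on both at once. We will show that this is impossible when pairs are to be uniform, until the cards have spread over about $\sqrt n$ positions.

For reachability, single cards give the gossip problem, whose answer is $2n-4$ for $n\geq4$ \cite{BS}. When only one starting pair is considered, the answer is also known.

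\begin{Theorem}[Groenland, Johnston, Radcliffe and Scott \cite{Short}; see also \cite{JJL}]\label{thm:short}
For $n\geq2$, the shortest sequence of transpositions on $n$ positions whose subsequences take $(1,2)$ to every ordered pair of distinct positions has length $\lceil\frac32n\rceil-2$.
\end{Theorem}

Running such a sequence backwards and then forwards shows that $R(n)\leq3n+O(1)$. This is observed in \cite{JJL}, where the authors ask for the asymptotics of $R(n)$. Theorem \ref{thm:reach} shows that neither $2n$ nor $3n$ is correct.

\subsection{Notation}

Cards are named by their starting positions, which are the elements of $[n]=\{1,\dots,n\}$. For a vector $c$ indexed by $[n]$ and a set $S\subseteq[n]$, write $c(S)=\sum_{x\in S}c(x)$. The total variation distance between probability vectors $c$ and $c'$ is $\|c-c'\|_{\TV}=\max_S\,(c(S)-c'(S))$.

\begin{Definition}
In a network of length $\ell$, let the $t$th swap exchange positions $a_t$ and $b_t$ with probability $p_t$. Let $X_t(x)$ be the position of card $x$ after $t$ swaps. For each position $u$ and each $0\leq t\leq\ell$, consider the card which is at $u$ after $t$ swaps. The \emph{origin distribution} $c_t^u$ is the law of its starting position, and the \emph{destination distribution} $f_t^u$ is the law of its final position.
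\end{Definition}

Thus $c_t^u(x)=\Pr(X_t(x)=u)$. The $t$th swap only affects these vectors at $a=a_t$ and $b=b_t$. With $p=p_t$, we have
\begin{equation}\label{eq:update}
c_t^a=(1-p)c_{t-1}^a+pc_{t-1}^b,\qquad f_{t-1}^a=(1-p)f_t^a+pf_t^b,
\end{equation}
and the same holds with $a$ and $b$ interchanged. So origin distributions are averaged as time runs forwards, and destination distributions as time runs backwards.

\subsection{Collisions}

Cards move independently except when two of them take part in the same swap.

\begin{Definition}
Distinct cards $x$ and $y$ \emph{collide} at time $t$ if $\{X_{t-1}(x),X_{t-1}(y)\}=\{a_t,b_t\}$. Let $w_t(x,y)$ be the probability of this event, and let $q_t=f_t^{a_t}-f_t^{b_t}$.
\end{Definition}

The next lemma is a discrete form of Liggett's comparison between the symmetric exclusion process and independent particles \cite[Chapter VIII]{Liggett}. We will use its first part for the construction and its second part for the lower bound.

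\begin{Lemma}\label{lem:collide}
Let $\nu$ be the joint law of the final positions of distinct cards $x_1,\dots,x_k$, and let $\nu'$ be the product of its marginals. Then
\begin{equation}\label{eq:tv}
\|\nu-\nu'\|_{\TV}\leq2\sum_{i<j}\sum_{t=1}^\ell p_t(1-p_t)w_t(x_i,x_j).
\end{equation}
If $k=2$, then for any set $E$ of positions,
\begin{equation}\label{eq:cov}
\nu'(E\times E)-\nu(E\times E)=\sum_{t=1}^\ell p_t(1-p_t)w_t(x_1,x_2)\,q_t(E)^2.
\end{equation}
\end{Lemma}

\begin{proof}
Let $F_t$ be the tensor product of the vectors $f_t^{X_t(x_i)}$ for $i=1,\dots,k$. Then $F_0=\nu'$ and $\E F_\ell=\nu$. Condition on the first $t-1$ swaps. If at most one of the $k$ cards takes part in the $t$th swap, then $F_t$ has conditional expectation $F_{t-1}$, by \eqref{eq:update}.

Suppose instead that $x_i$ is at $a_t$ and $x_j$ is at $b_t$. Write $p=p_t$, $f=f_t^{a_t}$ and $f'=f_t^{b_t}$. The other $k-2$ factors do not change. In the factors $i$ and $j$, the expected change is
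\begin{multline*}
(1-p)f\otimes f'+pf'\otimes f-\big((1-p)f+pf'\big)\otimes\big((1-p)f'+pf\big)\\
=-p(1-p)\,q_t\otimes q_t.
\end{multline*}
Summing over $t$ and evaluating on $E\times E$ gives \eqref{eq:cov}. The tensor $q_t\otimes q_t$ has $\ell^1$ norm at most $4$, and total variation distance is half of the $\ell^1$ distance, which gives \eqref{eq:tv}.
\end{proof}

\section{A lower bound}
\label{sec:lower}

We measure the concentration of a vector by the mass carried by its largest entries.

\begin{Definition}
For a nonnegative vector $c$, a real number $m\geq0$ and an integer $J\geq0$, let
$$\Lambda_m(c)=\max_{|S|\leq m}c(S)\qquad\text{and}\qquad\Psi_J(c)=\sum_{j=0}^{J-1}\Lambda_{2^j}(c).$$
Given a network and integers $I,J\geq0$, let
$$A_t=\sum_{u}\Psi_I(c_t^u),\qquad B_t=\sum_u\Psi_J(f_t^u),$$
and put $\alpha_t=A_{t-1}-A_t$ and $\beta_t=B_t-B_{t-1}$.
\end{Definition}

We think of $\alpha_t$ and $\beta_t$ as the progress made by the $t$th swap on two different tasks. First, we find the total progress required.

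\begin{Lemma}\label{lem:total}
Suppose that a network has $1$--error at most $\eps\leq1/\log n$, and that $I,J\leq\log n$. Then $\sum_t\alpha_t\geq nI-2n$ and $\sum_t\beta_t\geq nJ-2n$.
\end{Lemma}

\begin{proof}
The vectors $c_0^u$ and $f_\ell^u$ are point masses, so $A_0=nI$ and $B_\ell=nJ$. Any probability vector $c$ satisfies $\Lambda_m(c)\leq\frac mn+\sum_x(c(x)-\frac1n)_+$. The vectors $c_\ell^u$ are the columns of the matrix with entries $\Pr(X_\ell(x)=u)$, and the vectors $f_0^x$ are its rows. Each row is within $\eps$ of uniform, so the amounts by which the entries exceed $\frac1n$ add to at most $n\eps$. Therefore $A_\ell\leq2^I+nI\eps\leq2n$, and likewise $B_0\leq2n$.
\end{proof}

The following estimate says that if $I$ is not too large, then no swap makes much progress on both tasks. It is proved in Section \ref{sec:key}.

\begin{Proposition}\label{prop:key}
Suppose that a network has $2$--error at most $\eps$, and let $\eta=\max(\eps,\frac1n)$. Then for each $t$,
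$$\alpha_t\leq2,\qquad\beta_t\leq2,\qquad\min(\alpha_t,\beta_t)\leq\left(2^{I+2}J\sqrt\eta\right)^{1/2}.$$
\end{Proposition}

\begin{Proposition}\label{prop:lower}
Let $n\geq4$, $0\leq\eps\leq1/\log n$ and $\eta=\max(\eps,\frac1n)$. Then
$$S_2(n,\eps)\geq\tfrac12n\log n+\tfrac14n\log\tfrac1\eta-\tfrac32n\log\log n-4n.$$
\end{Proposition}

\begin{proof}
Consider a network of length $\ell$ with $2$--error at most $\eps$. Its $1$--error is also at most $\eps$. Take
$$J=\lfloor\log n\rfloor\qquad\text{and}\qquad I=\max\left(0,\left\lfloor\tfrac12\log\tfrac1\eta-3\log\log n\right\rfloor\right).$$
If $I=0$, then each $\alpha_t$ is zero. Otherwise, $2^{I+2}J\sqrt\eta\leq4/(\log n)^2$. In either case, Proposition \ref{prop:key} gives $\alpha_t+\beta_t\leq2+2/\log n$ for all $t$. By Lemma \ref{lem:total},
$$\ell\left(2+\frac2{\log n}\right)\geq n(I+J)-4n.$$
Because $I+J\leq2\log n$, it follows that $\ell\geq\frac12n(I+J)-3n$. Finally, $I+J\geq\log n+\frac12\log\frac1\eta-3\log\log n-2$.
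\end{proof}

Taking $\eps=0$ proves Theorem \ref{thm:exact}. For $2\leq k\leq n$, the $k$--error of a network is at least its $2$--error, so Proposition \ref{prop:lower} also gives the lower bound in Theorem \ref{thm:approx}.

\section{The key result}
\label{sec:key}

In this section we prove Proposition \ref{prop:key}. The argument has two halves. A swap with $\alpha_t$ large must be one at which some particular pair of cards has a good chance of colliding. If $\beta_t$ is large as well, then that collision leaves a visible trace in the final positions of the two cards. The butterfly illustrates this.

\begin{Example}
Consider the butterfly on $n=2^d$ positions, with $I=J=d$. A swap in the $r$th round averages two origin distributions which are uniform on disjoint sets of size $2^{r-1}$, and two destination distributions which are uniform on disjoint sets of size $2^{d-r}$. For this swap,
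$$\alpha_t=2(1-2^{-r})\qquad\text{and}\qquad\beta_t=2(1-2^{-(d-r+1)}),$$
so most swaps make nearly full progress on both tasks. But two cards which collide in the first round always finish in positions with different first digits, so the pair is far from uniform.
\end{Example}

For the first half of the argument, one might hope that if $x$ is likely to be at $a_t$ and $y$ is likely to be at $b_t$, then $x$ and $y$ are likely to collide. This is false.

\begin{Example}
Apply $\tp12$ and then $\tp23$, each with probability $\frac12$. Card $1$ is now at position $2$ with probability $\frac14$, and card $2$ is at position $3$ with probability $\frac14$. However, one of these two cards is certain to be at position $1$, so they cannot collide at a further swap $\tp23$.
\end{Example}

In this example, the two origin distributions are proportional on cards $1$ and $2$. This suggests replacing the product of probabilities by a determinant. The resulting inequality is a case of Lindstr\"om's lemma on disjoint paths \cite{Lind}, and has a short direct proof.

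\begin{Lemma}\label{lem:det}
For any distinct cards $x$ and $y$, distinct positions $u$ and $v$, and time $t$,
$$\left|c_t^u(x)c_t^v(y)-c_t^u(y)c_t^v(x)\right|\leq\Pr\big(\{X_t(x),X_t(y)\}=\{u,v\}\big).$$
\end{Lemma}

\begin{proof}
Let $D_t(u,v)$ be the determinant on the left, and $P_t(u,v)$ the probability on the right. Equality holds at time $0$. Suppose that the result is true at time $t-1$, and write $a$, $b$ and $p$ for $a_t$, $b_t$ and $p_t$. There are three cases.
\begin{itemize}
\item Neither $u$ nor $v$ is in $\{a,b\}$. Then neither side changes.
\item Exactly one of them is, say $u=a$. Then $D_t(a,v)=(1-p)D_{t-1}(a,v)+pD_{t-1}(b,v)$, and $P_t$ satisfies the same equation.
\item Both of them are. Then the determinant is multiplied by $1-2p$, and the probability does not change.
\end{itemize}
In each case the inequality is preserved.
\end{proof}

Next, we bound the effect on $\Psi_J$ of averaging two vectors.

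\begin{Lemma}\label{lem:average}
Let $c$ and $c'$ be probability vectors and $0\leq p\leq1$. Put $e=(1-p)c+pc'$ and $e'=pc+(1-p)c'$, and let
$$L=\Psi_J(c)+\Psi_J(c')-\Psi_J(e)-\Psi_J(e').$$
Then the following hold.
\begin{enumerate}
\item $L\leq2$.
\item If $|c(x)c'(y)-c(y)c'(x)|\leq W$ for all $x$ and $y$, then $L\leq2^J\sqrt W$.
\item $L\leq2J\sqrt{p(1-p)}\,\|c-c'\|_{\TV}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $L$ as the sum of $L_m=\Lambda_m(c)+\Lambda_m(c')-\Lambda_m(e)-\Lambda_m(e')$ over $m=1,2,4,\dots,2^{J-1}$. Since $e+e'=c+c'$ and $\Lambda_m$ is subadditive,
\begin{equation}\label{eq:Lm}
L_m\leq\Lambda_m(c)+\Lambda_m(c')-\Lambda_m(c+c').
\end{equation}

For the first claim, taking the union of two sets of size at most $m/2$ shows that $\Lambda_m(c+c')\geq\Lambda_{m/2}(c)+\Lambda_{m/2}(c')$. With this substitution, the bounds \eqref{eq:Lm} telescope to at most $\Lambda_{2^{J-1}}(c)+\Lambda_{2^{J-1}}(c')\leq2$.

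For the second, let $S$ and $S'$ be sets which attain $\Lambda_m(c)$ and $\Lambda_m(c')$. The numbers $\delta=c(S)-c(S')$ and $\delta'=c'(S')-c'(S)$ are nonnegative. Evaluating $c+c'$ on $S$ and on $S'$ in \eqref{eq:Lm} gives $L_m\leq\min(\delta,\delta')$. Moreover,
$$\delta\delta'\leq c(S)c'(S')-c(S')c'(S)=\sum_{x\in S}\sum_{y\in S'}\big(c(x)c'(y)-c(y)c'(x)\big)\leq m^2W.$$
So $L_m\leq m\sqrt W$, and we sum over $m$.

For the third, replacing $p$ by $1-p$ interchanges $e$ and $e'$, so we may assume that $p\leq\frac12$. Then $p\leq\sqrt{p(1-p)}$. Each of $\|c-e\|_{\TV}$ and $\|c'-e'\|_{\TV}$ equals $p\|c-c'\|_{\TV}$, so $L_m\leq2p\|c-c'\|_{\TV}$ for each of the $J$ values of $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $t$, and let
$$p=p_t,\qquad W=\max_{x\neq y}w_t(x,y),\qquad\Delta=\|f_t^{a_t}-f_t^{b_t}\|_{\TV}.$$
By \eqref{eq:update}, both $\alpha_t$ and $\beta_t$ are quantities of the form considered in Lemma \ref{lem:average}, so each is at most $2$. Lemma \ref{lem:det} at time $t-1$ shows that the second part of Lemma \ref{lem:average} applies to $c_{t-1}^{a_t}$ and $c_{t-1}^{b_t}$. Applying the third part to $f_t^{a_t}$ and $f_t^{b_t}$ as well, we get
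\begin{equation}\label{eq:both}
\alpha_t\leq2^I\sqrt W\qquad\text{and}\qquad\beta_t\leq2J\sqrt{p(1-p)}\,\Delta.
\end{equation}

We now use the assumption on pairs. Choose cards $x$ and $y$ with $w_t(x,y)=W$, and a set $E$ with $q_t(E)=\Delta$. Every term on the right of \eqref{eq:cov} is nonnegative, so
$$p(1-p)W\Delta^2\leq\nu'(E\times E)-\nu(E\times E),$$
where $\nu$ is the law of the final positions of $x$ and $y$. If $\nu$ were exactly uniform, then this difference would be
$$\frac{|E|^2}{n^2}-\frac{|E|(|E|-1)}{n(n-1)}=\frac{|E|(n-|E|)}{n^2(n-1)}\leq\frac1n.$$
An error of $\eps$ changes $\nu(E\times E)$ by at most $\eps$ and $\nu'(E\times E)$ by at most $2\eps$. Hence $p(1-p)W\Delta^2\leq\frac1n+3\eps\leq4\eta$.

The two bounds in \eqref{eq:both} therefore have product at most $2^{I+2}J\sqrt\eta$, and the smaller of them is at most the square root of this.
\end{proof}

\section{A matching construction}
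\label{sec:upper}

The lower bound suggests a network in two stages. The first stage should spread each card over about $\eps^{-1/2}$ positions. The second should make each card uniform, and the first stage will have ensured that no particular pair is likely to collide during it. We describe the second stage first. It is essentially the network of \cite{JJL} for single cards, but we need one further property of it.

\begin{Network}\label{net:single}
Divide the positions into blocks whose sizes are distinct powers of two, and run a butterfly on each block. Then merge the blocks one at a time, in increasing order of size.

To merge the union $P$ of the earlier blocks with the next block $Q$, suppose that every origin distribution in $P$ is uniform on $P$, and likewise for $Q$. During the merge, the origin distribution at a position $u\in P\cup Q$ will be a mixture of these two, giving some weight $\theta(u)$ to $P$. The average of $\theta$ is always $\theta^*=|P|/(|P|+|Q|)$. Call $u$ \emph{finished} if $\theta(u)=\theta^*$. While there are unfinished positions, choose $u$ and $v$ with $\theta(u)>\theta^*>\theta(v)$, and swap them with a probability which finishes at least one of them. Such a probability exists by continuity.
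\end{Network}

For distinct positions $u$ and $v$, let
$$\kappa(u,v)=\sum_tp_t(1-p_t)w_t(u,v),$$
where the sum is over the swaps of Network \ref{net:single}, run by itself.

\begin{Lemma}\label{lem:single}
Network \ref{net:single} has length at most $\frac12n\log n+2n$, and makes each card exactly uniform. For each $u$, we have $\sum_{v\neq u}\kappa(u,v)\leq2\log n$.
\end{Lemma}

\begin{proof}
After a merge, every origin distribution in $P\cup Q$ is uniform on $P\cup Q$. So each card is uniform at the end. The butterflies use at most $\frac12n\log n$ swaps. Each swap in a merge finishes a position, and $|P|<|Q|$, so the merge uses at most $2|Q|$ swaps. This gives the bound on the length.

The sum $\sum_v\kappa(u,v)$ is the sum over $t$ of $p_t(1-p_t)$ times the probability that card $u$ takes part in the $t$th swap. The butterflies contribute at most $\frac14\log n$. Given that the card takes part in a swap of a merge, it lands in a finished position with probability at least $\min(p_t,1-p_t)\geq p_t(1-p_t)$. This can happen only once during that merge, so each merge contributes at most $1$. There are at most $\log n$ merges.
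\end{proof}

The first stage will shuffle within groups of about $g$ positions. We choose these groups so that they see little of the weight $\kappa$.

\begin{Lemma}\label{lem:groups}
Let $n\geq36$ and $2\leq g\leq\sqrt n$. The positions may be partitioned into groups, one of size between $g$ and $2g-1$ and the others of size $g$, so that for any groups $G$ and $G'$, equal or not,
$$\sum_{\{u,v\}\subseteq G\cup G'}\kappa(u,v)\leq Z,\qquad\text{where }Z=2(18+3\ln n)\log n.$$
\end{Lemma}

\begin{proof}
Choose the partition uniformly at random. Then $G\cup G'$ is a uniformly random set of some size $h\leq3\sqrt n\leq\frac n2$. Reveal its elements $u_1,\dots,u_h$ in a random order, and let
$$Y_i=\frac1{2\log n}\sum_{j<i}\kappa(u_j,u_i).$$
By Lemma \ref{lem:single}, we have $0\leq Y_i\leq1$, and the expectation of $Y_i$ given $u_1,\dots,u_{i-1}$ is at most $\frac{i-1}{n-i+1}\leq\frac{2(i-1)}n$. Using $e^y\leq1+2y$ for $0\leq y\leq1$,
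$$\E\exp\left(\sum_{i=1}^hY_i\right)\leq\exp\left(\sum_{i=1}^h\frac{4(i-1)}n\right)\leq e^{2h^2/n}\leq e^{18}.$$
By Markov's inequality, the claimed bound fails for this pair of groups with probability at most $n^{-3}$. There are at most $n^2$ pairs of groups, so some partition has no failures.
\end{proof}

\begin{Network}\label{net:two}
Let $g$ be a power of two, and partition the positions as in Lemma \ref{lem:groups}. In the first stage, run a butterfly on each group of size $g$. If there is a larger group, write it as the union of two sets $G_0$ and $G_1$ of size $g$, and run a butterfly on $G_0$ and then one on $G_1$. In the second stage, run Network \ref{net:single}.
\end{Network}

\begin{Lemma}\label{lem:atoms}
After the first stage of Network \ref{net:two}, any two given cards are at any given ordered pair of positions with probability at most $2/g^2$.
\end{Lemma}

\begin{proof}
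We first check this for two cards in one butterfly on $g$ positions, by induction on $g$. The case $g=2$ is clear. A larger butterfly consists of a butterfly on each half of the positions, followed by a round of swaps between the halves.

If the cards start in different halves, then before the last round they are independent and uniform on their halves. A given outcome requires each of them to be at one particular position of its half, and then requires at least one fair coin to fall correctly. It has probability at most $(2/g)^2\cdot\frac12$. If the cards start in the same half, then they take part in different swaps in the last round, and the inductive hypothesis gives the bound $2(2/g)^2\cdot\frac14$.

Now consider the larger group. One of its cards ends at a given position of $G_1$ with probability at most $1/g$, because of the second butterfly. It ends at a given position outside $G_1$ with probability at most $1/g$, because of the first. For two of its cards, the bound $2/g^2$ comes from the second butterfly if both target positions are in $G_1$, and from the first if neither is. If exactly one is, then each butterfly contributes a factor of $1/g$.

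Finally, cards in different groups move independently, and each is at a given position with probability at most $1/g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Only the upper bound remains. Fix $k$ cards in Network \ref{net:two}. Suppose that the first stage leaves them at positions $u_1,\dots,u_k$. By \eqref{eq:tv} and Lemma \ref{lem:single}, their final positions are then within $2\sum_{i<j}\kappa(u_i,u_j)$ of the uniform distribution on $[n]^k$. That distribution is within $\binom k2/n$ of the uniform distribution on tuples of distinct positions.

Cards stay in their groups during the first stage. So by Lemmas \ref{lem:groups} and \ref{lem:atoms}, each $\kappa(u_i,u_j)$ has expectation at most $4Z/g^2$. Averaging over the first stage, the $k$--error is at most
$$\binom k2\left(\frac{8Z}{g^2}+\frac1n\right)\leq\frac{C_1(\log n)^2}{g^2},$$
for a constant $C_1\geq1$ which depends only on $k$.

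Let $g$ be the least power of two for which this bound is at most $\eps$. Then $g\leq\sqrt n$ as long as $\eps\geq4C_1(\log n)^2/n$, and $\log g\leq\frac12\log\frac1\eps+\log\log n+O_k(1)$. The length of the network is at most
$$\tfrac12(n+g)\log g+\tfrac12n\log n+2n\leq\tfrac12n\log n+\tfrac14n\log\tfrac1\eps+O_k(n\log\log n).\qedhere$$
\end{proof}

\section{Reaching every pair}
\label{sec:reach}

We now turn to Theorem \ref{thm:reach}. The bound $3n+O(1)$ comes from spending $\frac32n$ transpositions to gather two cards and another $\frac32n$ to deliver them. The following sequence saves $\frac12n$ by using its middle stage for both purposes.

\begin{Network}\label{net:reach}
Choose two positions $u$ and $v$, called hubs, and divide the others into pairs $\{r_i,s_i\}$ for $1\leq i\leq m$. If $n$ is odd, then the last pair is a single position $r_m=s_m$, and the transposition $\tp{r_m}{s_m}$ is omitted. Use the following transpositions in order.
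\begin{itemize}
\item Stage 1: $\tp uv$, then $\tp{r_1}{s_1},\dots,\tp{r_m}{s_m}$, then $\tp u{r_1},\dots,\tp u{r_m}$.
\item Stage 2: $\tp uv$, then $\tp v{s_1},\dots,\tp v{s_m}$, then $\tp uv$.
\item Stage 3: the transpositions of Stage 1, in reverse order.
\end{itemize}
\end{Network}

This sequence has length $\frac52n-1$ when $n$ is even, and $\frac52n-\frac12$ when $n$ is odd.

\begin{Proposition}\label{prop:reachupper}
For any ordered pairs $(x,y)$ and $(x',y')$ of distinct positions, some subsequence of Network \ref{net:reach} takes $x$ to $x'$ and $y$ to $y'$.
\end{Proposition}

\begin{proof}
Put $s_0=s_{m+1}=v$. For a position $z$ in the $h$th pair, let $i(z)=j(z)=h$. For a hub $z$, let $i(z)=0$ and $j(z)=m+1$.

Stage 1 can take $x$ to $u$ and $y$ to $s_{i(y)}$. To see this, use $\tp uv$ and the transpositions within pairs to move $y$ to $s_{i(y)}$, and to move $x$ to $r_{i(x)}$, or to $u$ if $x$ is a hub. These requirements are compatible even if $i(x)=i(y)$. Then use $\tp u{r_{i(x)}}$ if $x$ is not a hub. The same holds with $x$ and $y$ interchanged. By symmetry, Stage 3 can take $u$ to either one of $x'$ and $y'$, while taking $s_{j(z)}$ to the other one, $z$.

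Suppose that Stage 2 begins with one card at $u$ and the other at $s_i$, where $0\leq i\leq m$, and let $1\leq j\leq m+1$. There are two ways to finish with cards at $u$ and $s_j$.
\begin{itemize}
\item If $i\leq j$, then the first card can stay at $u$ while the second moves to $s_j$. When $i<j$, the second card travels through $v$.
\item If $j\leq i$, then the first card can move to $s_j$ while the second moves to $u$. Use both copies of $\tp uv$, and between them use $\tp v{s_j}$ and then $\tp v{s_i}$. When $i=j$, this middle transposition is used once.
\end{itemize}

If $i(y)\leq j(y')$, then send $x$ to $u$ in Stage 1, and use the first option with $i=i(y)$ and $j=j(y')$. The case $i(x)\leq j(x')$ is symmetric. Otherwise, $j(x')<i(x)$ and $j(y')<i(y)$. By symmetry we may assume that $j(x')\leq j(y')$, so that $j(x')<i(y)$. Send $x$ to $u$ in Stage 1, and use the second option with $i=i(y)$ and $j=j(x')$. This leaves $x$ at $s_{j(x')}$ and $y$ at $u$, and Stage 3 takes them to $x'$ and $y'$.
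\end{proof}

For the lower bound, we follow a familiar idea from the gossip problem, and wait until almost $n$ transpositions have been spent on connecting the positions.

\begin{Proposition}\label{prop:reachlower}
For $n\geq3$, we have $R(n)\geq\frac52n-4\sqrt n-5$.
\end{Proposition}

\begin{proof}
Consider a sequence of length $\ell$ which can take every ordered pair to every ordered pair, and let $m=\lceil\sqrt n\rceil<n$. Regard the first $t$ transpositions as the edges of a graph on the positions. Call a position \emph{small} at time $t$ if its component has at most $m$ vertices. Every position is small at time $0$. None is small at time $\ell$, because the graph is then connected.

Let $t$ be the last time at which at least two positions are small. At time $t+1$ there is at most one small position, so there are at most $1+n/m$ components. Hence $t+1\geq n-1-n/m$.

Let $x$ and $y$ be two positions which are small at time $t$, and let $H$ be the union of their components. Then $|H|\leq2m$, and the first $t$ transpositions cannot move $x$ or $y$ out of $H$. By Theorem \ref{thm:short}, there is a sequence of at most $3m-2$ transpositions which can take $(x,y)$ to any ordered pair of distinct positions in $H$. Substitute it for the first $t$ transpositions. The new sequence can still take $(x,y)$ to every ordered pair, so a second application of Theorem \ref{thm:short} gives
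$$(3m-2)+(\ell-t)\geq\tfrac32n-2.$$
Therefore $\ell\geq\frac52n-2-n/m-3m\geq\frac52n-4\sqrt n-5$.
\end{proof}

Propositions \ref{prop:reachupper} and \ref{prop:reachlower} together prove Theorem \ref{thm:reach}.

\section{Further work}

Theorem \ref{thm:approx} shows that the constant $\frac34$ cannot be improved by any argument which tolerates an error of $C(\log n)^2/n$. A better bound for exactly uniform pairs would have to use the covariances in \eqref{eq:cov} to a finer precision than their own size, which is about $\frac1n$. We do not know whether $\frac34$ is the correct constant for $S_2(n,0)$.

Our results also do not improve the lower bound of $\log n!$ for shuffling the whole deck. A natural approach would be to show that the early swaps are wasted for the entropy of the whole permutation, as they are for the destinations of single cards. For this one would want an analogue of \eqref{eq:cov} for many cards, in which all of the terms have the same sign.

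\end{document}
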